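\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\setlist[enumerate,1]{label={(\alph*)}}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\aPO}{\mathbf{PO}}
\newcommand{\Op}{\mathrm{O}'}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SO}{SO}

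\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Prescribed ambient group and trace ring]{Non-commensurable hyperbolic manifolds with prescribed ambient group and trace ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 3$. We prove that every nonarithmetic hyperbolic $n$-manifold which is pseudo-arithmetic of the first type shares its ambient group and trace ring with at least $v^{cv}$ pairwise non-commensurable manifolds of volume at most $v$, for large $v$. We determine all the trace rings that occur for these ambient groups; the full ring of integers is one of them. The same lower bound holds, with no condition on the trace field, for a nonarithmetic manifold with a totally geodesic hypersurface whose reflection is not a hidden symmetry.
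\end{abstract}
\maketitle

\section*{}

Vinberg \cite{Vinberg} attached three commensurability invariants to a finite-volume hyperbolic manifold of dimension $n\geq3$: a number field $K$, a ring $A$ of $S$-integers of $K$, and an algebraic $K$-group $\bG$. They are called the trace field, the trace ring and the ambient group. An arithmetic manifold of the simplest type can be recovered from them up to commensurability. Mila \cite{Mila-same} showed that this fails for some nonarithmetic manifolds: for one group over $\Q$ when $n\geq 3$, and one over $\Q(\sqrt5)$ when $n\geq4$, he found infinitely many commensurability classes with a common trace ring. His examples come from the short systole construction of Agol \cite{Agol} and Belolipetsky--Thomson \cite{BT}. They are quasi-arithmetic, so their traces are necessarily non-integral.

Here we ask whether the failure occurs for \emph{every} nonarithmetic manifold, and how large it is. Call a pair $(\bG,A)$ \emph{abundant} if there is $c>0$ such that, for all large $v$, there are at least $v^{cv}$ pairwise non-commensurable manifolds with ambient group $\bG$ and trace ring $A$, all having the same volume, which is at most $v$. For $n\geq4$ no faster growth is possible, since there are at most $v^{c'v}$ hyperbolic $n$-manifolds of volume at most $v$ \cite{BGLM}. We prove that the invariants of a nonarithmetic manifold $M$ form an abundant pair in each of the following cases.
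\begin{enumerate}
\item $M$ is pseudo-arithmetic of the first type (Corollary~\ref{cor:dichotomy}). By Emery and Mila \cite{EM}, for $n\geq 4$ this includes all gluings of arithmetic pieces.
\item $M$ contains an immersed totally geodesic hypersurface whose reflection does not commensurate $\pi_1M$ (Corollary~\ref{cor:hypersurface}).
\item $n=3$ and $M$ contains an immersed arithmetic totally geodesic surface (Corollary~\ref{cor:hypersurface}).
\end{enumerate}
For the ambient groups in (a), Theorem~\ref{th:pseudo} gives the complete list of trace rings. When $n\geq 4$ every ring of $S$-integers of $K$ occurs. In particular, in each dimension $n\geq3$ we get both compact and non-compact families whose common trace ring is $\calO_K$. This includes the compact case in dimension $3$, which is not treated in \cite{Mila-same}. We do not settle the question for arbitrary nonarithmetic manifolds; see Remark~\ref{rem:open}.

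Our gluings are of the kind introduced by Gromov and Piatetski-Shapiro \cite{GPS}. Arranging pieces along graphs to get many commensurability classes is an idea of Raimbault \cite{Raimbault} and Gelander--Levit \cite{GL}. The latter authors obtain $v^{cv}$ classes from finitely many pieces, so the pigeonhole principle already yields some abundant pair, but not a prescribed one. Their proof recognizes the pieces by their arithmetic, and we need a different argument because our pieces are arbitrary. Mila realized the rings $\Z[1/d]$ in \cite{Mila-rings}, where he suggested extending this to rings of $S$-integers, and he computed trace fields of gluings in \cite{Mila-fields}. In dimension $3$, Chesebro and DeBlois \cite{CD} glued tangles to obtain non-commensurable link complements with a common trace field, some with integral traces.

Section~\ref{sec:background} collects the tools. The count is carried out in Section~\ref{sec:adjacent}, for any lattice that shares a hypersurface with a suitable second lattice. Section~\ref{sec:pseudo} constructs such lattices with prescribed pseudo-arithmetic invariants.

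\section{Background}\label{sec:background}

\subsection{}
Throughout, $n\geq3$, and manifolds are complete, hyperbolic and of finite volume. Given a real quadratic form $f$ of signature $(n,1)$, we take for $\Hy^n$ one sheet of $\{f=-1\}$. We identify $G=\Isom(\Hy^n)\cong\aPO_f(\R)$ with the group $\Op_f(\R)$ of $f$-orthogonal matrices preserving this sheet, and write $\g$ for its Lie algebra. A subgroup is called \emph{Zariski-dense} if its Zariski closure contains $\SO_f$. Its centralizer in $G$ is then trivial.

Two lattices are \emph{directly commensurable} if their intersection has finite index in one, hence in both. They are \emph{commensurable} if this holds after a conjugation. The commensurator $\Comm(\Gamma)$ of a nonarithmetic lattice $\Gamma$ is a lattice \cite[Ch.~IX]{Margulis}. Covolumes of lattices in $G$ have a positive lower bound, by the Kazhdan--Margulis theorem \cite[Ch.~XI]{Raghunathan}.

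\subsection{}
The \emph{trace field} $K$ of a Zariski-dense subgroup $\Gamma$ is generated by the numbers $\tr\Ad\gamma$, $\gamma\in\Gamma$. Its \emph{trace ring} $A$ is the integral closure in $K$ of the ring they generate. As in \cite{Mila-same}, $\Ad$ is the real adjoint representation, also for $n=3$. For a lattice, $K$ is a number field and $A=\calO_{K,S}$, where $S$ is the finite set of primes at which some trace is not integral.

By \cite{Vinberg}, $\Gamma$ preserves a unique $K$-form $\g_K$ of the Lie algebra $\g$. The \emph{ambient group} $\bG$ is the corresponding $K$-form of $G$, and $K$, $A$, $\bG$ are commensurability invariants of lattices. We write $\bG(K)$ for the stabilizer of $\g_K$ in $G$. By uniqueness, any lattice in $\bG(K)$ with trace field $K$ has ambient group $\bG$. The following lemma is a variation on Vinberg's arguments.

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a lattice with invariants $K$, $A$, $\bG$.
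\begin{enumerate}
\item A Zariski-dense subgroup of $\bG(K)$ with adjoint traces in $A$ preserves an $A$-lattice in $\g_K$.
\item A Zariski-dense normal subgroup of $\Gamma$ contains a finite set whose adjoint traces generate a ring with fraction field $K$ and integral closure $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be Zariski-dense, with adjoint traces in a ring $A_0$ of $S_0$-integers of a number field $K_0$. The real span $\mathcal B$ of $\Ad N$ is a semisimple algebra, so the trace form is nondegenerate on it. Take a basis $(b_i)$ of $\mathcal B$ in $\Ad N$, with dual basis $(b_i^*)$. Then
\[
\bigoplus A_0b_i\ \subset\ A_0[\Ad N]\ \subset\ \bigoplus A_0b_i^* .
\]
Thus $A_0[\Ad N]$ is an $A_0$-lattice in a $K_0$-form of $\mathcal B$. For (a), take $A_0=A$ and apply this finitely generated module to any $A$-lattice of $\g_K$.

For (b), let $K_0$ and $A_0$ be the trace field and ring of the normal subgroup $N$. The Zariski closure of $\Ad N$ in $\mathcal B^\times$ is defined over $K_0$, and hence so is its Lie algebra $\ad\g\subset\mathcal B$. Therefore $A_0[\Ad N]\cap\ad\g$ is an $A_0$-lattice in a $K_0$-form of $\ad\g\cong\g$. It is invariant under $\Gamma$, so the adjoint traces of $\Gamma$ lie in $A_0$. This gives $K_0=K$ and $A_0=A$. Finitely many traces suffice to generate $K$ and to detect each prime of $S$.
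\end{proof}

\subsection{}\label{sub:arith}
For a lattice $\Gamma$ and a hyperplane $R\subset\Hy^n$, let $\Gamma_R$ be the group of elements of $\Gamma$ preserving $R$ and each of its two sides. We call $R$ \emph{closed} for $\Gamma$ if $\Gamma_R$ is a lattice in $\Isom(R)$.

A quadratic form $f$ over a totally real field $k\subset\R$ is \emph{admissible} if it has signature $(n,1)$ and is definite at the other real places. A lattice with invariants $k$, $\calO_k$, $\aPO_f$ preserves an $\calO_k$-lattice in $\g_k$, so it is commensurable with $\Op_f(\calO_k)$. These are the arithmetic lattices \emph{of the simplest type}, and all $k$-rational hyperplanes are closed for them. Conversely, an arithmetic lattice with a closed hyperplane is of the simplest type; see \cite[Sect.~2.2]{EM} for $n\geq4$ and \cite[Sect.~9.5 and 10.2]{MR} for $n=3$.

Following \cite{EM}, a lattice is \emph{pseudo-arithmetic of the first type} if its ambient group is $\aPO_{f,K}$, where $f$ is admissible over $k$ and the trace field $K$ is a totally real multiquadratic extension of $k$, possibly trivial. We use this definition for $n=3$ as well.

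\subsection{}
From now on a \emph{hypersurface} is embedded, connected, two-sided, totally geodesic and of finite volume. Cutting a manifold along finitely many disjoint hypersurfaces gives \emph{pieces}, whose lifts to $\Hy^n$ we call \emph{tiles}. The stabilizer of a tile is finitely generated, and it is Zariski-dense \cite[1.7.B]{GPS}.

The next lemma uses standard congruence arguments; compare \cite{Lubotzky} and \cite[Lemma~3.1]{BT}. We need a version that can be applied to several lattices simultaneously.

\begin{lemma}\label{lem:covers}
Let $\Lambda\subset G$ be a finitely generated group containing a lattice $\Gamma$, and let $R,R'$ be ultraparallel hyperplanes that are closed for $\Gamma$. There is a finite-index subgroup $N_0\subset\Lambda$ with the following property. For each finite-index normal subgroup $N$ of $\Lambda$ contained in $N_0$, the group $\Gamma\cap N$ is torsion-free, and $R,R'$ project to disjoint hypersurfaces of $(\Gamma\cap N)\bs\Hy^n$ whose union has connected complement.
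\end{lemma}

\begin{proof}
Use the standard Lorentzian form, and let $\nu,\nu'$ be unit normals to $R,R'$. Let $B\subset\R$ be a finitely generated ring containing their coordinates and the matrix entries of $\Lambda$. Any finite set of nonzero elements of $B$ is disjoint from some ideal $I$ of finite index. Write $\Lambda(I)$ for the kernel of reduction modulo $I$.

Consider the numbers $\la\gamma w,w'\ra$, where $w,w'\in\{\nu,\nu'\}$, $\gamma\in\Gamma$, and $\gamma w^\perp$ meets $w'^\perp$ in $\Hy^n$. There are only finitely many of them. Indeed, the orbits of closed hyperplanes are locally finite \cite[Th.~1.13]{Raghunathan}, and each intersection contains a complete geodesic, hence meets a $\Gamma$-translate of a fixed compact set. Choose $I$ so that such a number is congruent to $\la w,w'\ra$ only when it equals $\la w,w'\ra$. By Selberg's lemma there is a torsion-free finite-index normal subgroup $N_1\subset\Lambda(I)$ of $\Lambda$. Put $\Gamma_1=\Gamma\cap N_1$.

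If $\gamma\in\Gamma_1$ and $\gamma w^\perp$ meets $w'^\perp$, then $\la\gamma w,w'\ra=\la w,w'\ra$. Since $|\la\nu,\nu'\ra|>1$, this forces $w=w'$, and then $\gamma w=w$. So $R,R'$ project to disjoint hypersurfaces of $\Gamma_1\bs\Hy^n$.

For $w\in\{\nu,\nu'\}$ and each of the two tiles adjacent to $w^\perp$, choose $\delta\in\Gamma_1$ stabilizing the tile with $\delta w\neq w$. Choose $I'$ with $\delta w\not\equiv w\pmod{I'}$ in all four cases, and set $N_0=N_1\cap\Lambda(I')$. For $N$ as in the statement, consider the graph dual to the preimage of the two hypersurfaces in $(\Gamma\cap N)\bs\Hy^n$. Its edges come in two colors, and $\Gamma_1$ is transitive on the edges of each color. The hyperplanes $w^\perp$ and $\delta w^\perp$ give different edges, by the choice of $I'$. Hence each end of each edge meets another edge of the same color. There is therefore a cycle of each color, and by transitivity every edge lies on a cycle of its own color. Removing one edge of each color thus leaves the graph connected.
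\end{proof}

\subsection{}\label{sub:exchange}
We will glue pieces by isometries between their boundary components. The result is complete (cf.~\cite[2.10.B]{GPS}), for a reason that we will use again. Disjoint hypersurfaces meet the flat cross-section of a small cusp in parallel two-sided flat hypersurfaces, which all have the same $(n-2)$-volume. Fix a small $\eta>0$, and truncate each cusp met by the hypersurfaces at the height where this volume is $\eta$. Truncate the other cusps away from the hypersurfaces. Every gluing isometry respects these truncations. The glued manifold is therefore the union of the compact \emph{truncated pieces} and of finitely many cusps. In particular, each of its closed geodesics meets a truncated piece.

We say that lattices $\Gamma,\Gamma'$ are \emph{adjacent along $R$} if $R$ is closed for both and $\Gamma_R=\Gamma'_R$. Suppose that they are torsion-free and that $R$ projects to a hypersurface in both quotients. Both hypersurfaces are then copies of $\Sigma=\Gamma_R\bs R$. Call the two sides of $R$ positive and negative. The \emph{exchange along $R$} consists of cutting both manifolds along $\Sigma$, and gluing the positive side of each to the negative side of the other by the identity of $\Sigma$.

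Local sections of the two covering maps give the new manifold an atlas with transition maps in $\la\Gamma,\Gamma'\ra$. Its lattice can therefore be taken inside $\la\Gamma,\Gamma'\ra$. If we develop it starting at $R$, we see a tile of $\Gamma$ on one side of $R$ and a tile of $\Gamma'$ on the other, and the new lattice contains the stabilizers of both.

\section{The case of adjacent lattices}\label{sec:adjacent}

One adjacent lattice is enough to produce many commensurability classes.

\begin{theorem}\label{th:adjacent}
Let $\Gamma$ be a nonarithmetic lattice with invariants $K$, $A$, $\bG$. Let $\Gamma'\subset\bG(K)$ be a lattice with adjoint traces in $A$, not directly commensurable with $\Gamma$. If some finite-index subgroups of $\Gamma$ and $\Gamma'$ are adjacent along a hyperplane $R$, then $(\bG,A)$ is abundant. The manifolds can be taken compact if $\Gamma$ and $\Gamma'$ are both cocompact, and non-compact otherwise.
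\end{theorem}

\begin{proof}
\emph{Step 1: choice of covers.}
We may assume that $\Gamma$ and $\Gamma'$ are adjacent along $R$. By Lemma~\ref{lem:normal}(a), each preserves an $A$-lattice in $\g_K$. Proper quotients of $A$ are finite, so a finite-index subgroup of $\Gamma'$ preserves the $A$-lattice of $\Gamma$. Replace $\Gamma'$ by the full stabilizer in $\Gamma'$ of that $A$-lattice, which still contains $\Gamma_R$. Now $\Lambda=\la\Gamma,\Gamma'\ra\subset\bG(K)$ has adjoint traces in $A$.

Each of the two lattices has a translate of $R$ ultraparallel to $R$. Apply Lemma~\ref{lem:covers} to both, and intersect them with the same $N$; this preserves adjacency. Then $R$ projects to a non-separating hypersurface $\Sigma$ of $M'=\Gamma'\bs\Hy^n$, while $M=\Gamma\bs\Hy^n$ contains $\Sigma$ and a disjoint hypersurface $\Sigma_b$ such that cutting along both gives a connected piece $Y$.

We also want $\pi_1Y$ to have trace field $K$ and trace ring $A$. The two hypersurfaces define an epimorphism $\Gamma\to\Z^2$ with Zariski-dense kernel. The corresponding cover is a square grid of copies of $Y$. The finite set provided by Lemma~\ref{lem:normal}(b) is carried by a finite square of this grid. For large $j$ the square embeds in the $(\Z/j)^2$-cover, and after a deck transformation it avoids the image of $R$ and some lift of $\Sigma_b$. The complement of these two hypersurfaces is connected. Replace $M$ by this cover, and $\Sigma,\Sigma_b$ by these two hypersurfaces. This does not change $\Gamma_R$.

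Let $C$ be the tile over $Y$ on the negative side of $R$, and let $\Delta\subset\Gamma$ be its stabilizer. By construction, $\Delta$ has trace field $K$ and trace ring $A$. Choose $a,b\in\Gamma$ such that $aC$ is adjacent to $C$ across $R$, and $bC$ across a lift of $\Sigma_b$. Then $\Gamma=\la\Delta,a,b\ra$, and killing $\Delta$ maps $\Gamma$ onto the free group $F$ on $a,b$.

\smallskip
\emph{Step 2: the manifolds.}
Let $\alpha\subset F$ have index $m$, and let $Z=\alpha\bs F$ be its Schreier graph, with base vertex $o$. The corresponding cover $M_\alpha$ of $M$ consists of copies of $Y$ glued along $Z$. The hyperplane $R$ projects to a copy of $\Sigma$, which corresponds to the $a$-edge $\varepsilon$ from $o$ to $oa$. This edge lies on a cycle of $a$-edges, so $Z-\varepsilon$ is connected. Let $Q_\alpha$ be obtained from $M_\alpha$ and $M'$ by the exchange along $R$. Its volume is $m\vol M+\vol M'$, and it is compact exactly when $M$ and $M'$ are.

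Write $Q_\alpha=L_\alpha\bs\Hy^n$, developing from $C$. Since $\Delta\subset L_\alpha\subset\Lambda$, the invariants of $L_\alpha$ are $K$, $A$, $\bG$. Moreover $L_\alpha$ is nonarithmetic. Otherwise it would be of the simplest type, and $\Gamma$ would be arithmetic by \S\ref{sub:arith}.

If a word $w$ in $a^{\pm1},b^{\pm1}$ labels a path from $o$ in $Z-\varepsilon$, then $wC$ is a tile of $Q_\alpha$ over the copy of $Y$ at $ow$. Thus for two such words with $ow=ow'$,
\begin{equation}\label{eq:paths}
w\Delta w^{-1}\subset L_\alpha\qquad\text{and}\qquad w'w^{-1}\in L_\alpha .
\end{equation}
We also have
\begin{equation}\label{eq:generate}
\Gamma'\subset\la L_\alpha,\Gamma\ra .
\end{equation}
To see this, let $C'_\pm$ be the tiles of $M'$ adjacent to $R$, and choose $\tau\in\Gamma'$ with $\tau C'_-=C'_+$. The group $\Gamma'$ is generated by $\tau$ and the stabilizer of $C'_+$, and this stabilizer lies in $L_\alpha$. In the tiling of $Q_\alpha$, the neighbor of $C'_+$ across $\tau R$ is $\tau aC$, which lies over the copy of $Y$ at $oa$. If $w$ labels a path from $o$ to $oa$ in $Z-\varepsilon$, it follows that $\tau aw^{-1}\in L_\alpha$. This proves \eqref{eq:generate}.

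\smallskip
\emph{Step 3: recovering $\alpha$ from the commensurator.}
Let $\Omega=\Comm(L_\alpha)$, which is a lattice. Let $\Phi$ be the set of points of $\Omega\bs G$ fixed by the right action of $\Delta$. By \eqref{eq:paths}, there is a well-defined map
\[
\varphi\colon Z\longrightarrow\Phi,\qquad\varphi(ow)=\Omega w,
\]
where $w$ labels a path from $o$ in $Z-\varepsilon$. It satisfies $\varphi(zb)=\varphi(z)b$ for all $z$, and $\varphi(za)=\varphi(z)a$ for $z\neq o$.

We claim that $\varphi(z)\neq\varphi(o)$ for $z\neq o$. If equality held for some such $z$, then $\varphi(o)a=\varphi(za)$. The finite set $\varphi(Z)$ would be mapped into itself by $a$, $b$ and $\Delta$, and so would be $\Gamma$-invariant. Then $\Gamma\cap\Omega$ would have finite index in $\Gamma$. Hence $\Gamma$ would be directly commensurable with $L_\alpha$, and therefore contained in $\Omega$. By \eqref{eq:generate}, the lattice $\Omega$ would contain both $\Gamma$ and $\Gamma'$. This is impossible, as they are not directly commensurable.

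Now read a positive word in $a,b$ as a walk in $\Omega\bs G$ starting at $\varphi(o)$. Each letter acts by right multiplication, except that $a$ sends $\varphi(o)$ to $\varphi(oa)$. By the claim, this walk is the image under $\varphi$ of the walk in $Z$, and it ends at $\varphi(o)$ exactly when the word lies in $\alpha$. A subgroup of index $m$ is determined by its positive words, because $a^{m!}$ and $b^{m!}$ act trivially on any set with $m$ elements. So $\alpha$ is determined by the $G$-set $\Omega\bs G$ together with the two points $\varphi(o),\varphi(oa)\in\Phi$.

Commensurable lattices have conjugate commensurators, which give isomorphic $G$-sets. Consequently at most $|\Phi|^2$ subgroups of index $m$ yield manifolds commensurable with $Q_\alpha$.

\smallskip
\emph{Step 4: the size of $\Phi$.}
The constants $c_i$ below do not depend on $m$ or $\alpha$. The Kazhdan--Margulis theorem gives $[\Omega:L_\alpha]\leq c_1m$. Fix interior points of $Y$ and of the piece of $M'$, and let $y_0,\dots,y_m\in\Hy^n$ be lifts of their $m+1$ copies in $Q_\alpha$. The injectivity radius at these points is uniformly bounded below.

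Fix generators $\delta_1,\dots,\delta_s$ of $\Delta$, with $\delta_1$ loxodromic, and a point $x$ on the axis of $\delta_1$. Let $\Omega h\in\Phi$, so that $h\Delta h^{-1}\subset\Omega$. A power of $h\delta_1h^{-1}$ lies in $L_\alpha$. Its axis therefore projects to a closed geodesic of $Q_\alpha$, which meets a truncated piece by \S\ref{sub:exchange}. Multiplying $h$ on the right by a power of $\delta_1$, or on the left by an element of $L_\alpha$, does not change $\Omega h$. We may thus assume that $d(hx,y_j)\leq c_2$ for some $j$. Then all the elements $h\delta_ih^{-1}$ move $y_j$ by at most $c_3$.

If $\omega,\omega'\in\Omega$ move $y_j$ by at most $c_3$ and $L_\alpha\omega=L_\alpha\omega'$, then $\omega'\omega^{-1}\in L_\alpha$ moves $y_j$ by at most $2c_3$. The number of such elements of $L_\alpha$ is uniformly bounded, by the bound on the injectivity radius. Hence at most $c_4m$ elements of $\Omega$ move $y_j$ by at most $c_3$. As $\Delta$ has trivial centralizer, $h$ is determined by the elements $h\delta_ih^{-1}$. We conclude that
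\[
|\Phi|\leq(m+1)(c_4m)^s .
\]

Finally, $F$ has at least $m!$ subgroups of index $m$: let $a$ act as a fixed $m$-cycle and $b$ as an arbitrary permutation. The manifolds $Q_\alpha$ of volume $m\vol M+\vol M'$ therefore represent at least
\[
\frac{m!}{(m+1)^2(c_4m)^{2s}}
\]
commensurability classes. Taking the largest $m$ for which this volume is at most $v$ proves the theorem.
\end{proof}

The second lattice can often be chosen conjugate to the first. Recall that a subgroup is \emph{separable} if it is an intersection of finite-index subgroups.

\begin{corollary}\label{cor:hypersurface}
Let $\Gamma$ be a nonarithmetic lattice with invariants $K$, $A$, $\bG$, and let $R$ be closed for $\Gamma$. Then $(\bG,A)$ is abundant if one of the following holds:
\begin{enumerate}
\item the reflection $r$ in $R$ does not belong to $\Comm(\Gamma)$;
\item $\Gamma_R$ is arithmetic, and its finite-index subgroups are separable in $\Gamma$.
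\end{enumerate}
For $n=3$ the separability condition always holds.
\end{corollary}

\begin{proof}
Put $H=\Gamma_R$, and view $\Isom(R)$ as the subgroup of $G$ preserving both sides of $R$. Let $\mathfrak h$ be its Lie algebra and $\mathfrak m$ the orthogonal complement of $\mathfrak h$ for the Killing form. By Borel density, $\mathfrak h$ is the Lie algebra of the Zariski closure of $H$. So $\mathfrak h$ and $\mathfrak m$ are defined over $K$. Since $\Ad r$ is $1$ on $\mathfrak h$ and $-1$ on $\mathfrak m$, we have $r\in\bG(K)$. As $r$ centralizes $H$, case (a) follows from Theorem~\ref{th:adjacent} with $\Gamma'=r\Gamma r$.

In case (b), let $g\in\Isom(R)$ commensurate $H$. We check that $g^2\in\bG(K)$. Let $\sigma$ be an automorphism of $\CC$ over $K$, acting on matrices in a basis of $\g_K$. The automorphism $(\Ad g)^{-1}\sigma(\Ad g)$ of $\g_\CC$ commutes with $\Ad(H\cap g^{-1}Hg)$. It is therefore the identity on $\mathfrak h_\CC$, and a scalar on the irreducible $\mathfrak h_\CC$-module $\mathfrak m_\CC$. The scalar is $\pm1$ because $[\mathfrak m,\mathfrak m]=\mathfrak h$. Thus $\sigma(\Ad g)$ is $\Ad g$ or $\Ad(gr)$, and $\sigma$ fixes $\Ad g^2$, as required.

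The commensurator of the arithmetic lattice $H$ is not discrete, whereas $\Comm(\Gamma)$ is. So we can choose $g$ with $g^2\notin\Comm(\Gamma)$. Set $\Gamma'=g^2\Gamma g^{-2}$. By separability, both $\Gamma$ and $\Gamma'$ have a finite-index subgroup whose intersection with $\Isom(R)$ is $H\cap g^2Hg^{-2}$. Theorem~\ref{th:adjacent} applies.

For $n=3$, all finitely generated subgroups of a lattice are separable, by the work of Agol and Wise \cite{Agol-Haken,Wise}.
\end{proof}

\begin{remark}
The thrice-punctured sphere is arithmetic. Part (b) therefore applies to every hyperbolic twist knot other than the figure-eight knot, since their complements are nonarithmetic and contain an immersed totally geodesic thrice-punctured sphere (see \cite{LP}).
\end{remark}

\section{The pseudo-arithmetic case}\label{sec:pseudo}

For pseudo-arithmetic invariants we can build the adjacent lattices ourselves, so no hypersurface has to be given.

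\begin{theorem}\label{th:pseudo}
Let $f$ be an admissible form over $k$ in $n+1\geq4$ variables, $K\subset\R$ a totally real multiquadratic extension of $k$, and $S$ a finite set of primes of $K$. Assume that $K\neq k$ or $S\neq\emptyset$. The following are equivalent:
\begin{enumerate}
\item some lattice has ambient group $\aPO_{f,K}$ and trace ring $\calO_{K,S}$;
\item $f$ is isotropic over $K_\p$ for every $\p\in S$;
\item the pair $(\aPO_{f,K},\calO_{K,S})$ is abundant.
\end{enumerate}
For $n\geq4$ these conditions always hold. The manifolds in \textup{(c)} can be taken compact if $k\neq\Q$, and non-compact if $f$ is isotropic over $k$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a). If $f$ is anisotropic over $K_\p$, then $\aPO_f(K_\p)$ is compact and its adjoint traces are integral. So (a) implies (b). Forms in five or more variables over $K_\p$ are isotropic, so (b) is automatic for $n\geq4$.

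Assume (b). We will write a translation with the right denominators as a product of translations that are rational for different $k$-forms of $f$. We then glue a chain of arithmetic manifolds, one for each factor.

\smallskip
\emph{Step 1: a translation.}
Let $V=k^{n+1}$. We first find a $k$-plane $\Pi\subset V$, of signature $(1,1)$, which is isotropic over $K_\p$ for all $\p\in S$. Let $p$ be the prime of $k$ below $\p$. If $f$ is isotropic over $k_p$, then $V\otimes k_p$ contains a hyperbolic plane. Otherwise $n=3$, the form $f$ is the norm form of the quaternion division algebra over $k_p$, and $K_\p\neq k_p$ by (b). Then $K_\p$ contains a quadratic extension of $k_p$. This extension embeds in the quaternion algebra, and its image is a plane that becomes isotropic over $K_\p$. Since $K/k$ is Galois, one choice serves for all primes above $p$. Weak approximation in $V\times V$ now gives $\Pi$.

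Let $\ell\subset\Hy^n$ be the geodesic defined by $\Pi$, and let $T=\SO(\Pi)$, acting trivially on $\Pi^\perp$. Squares in $T(K)$ are translations along $\ell$. The group $T(K)$ is the norm-one group of the quadratic algebra $E=K[X]/(X^2+\det\Pi)$, and an element $z$ has eigenvalues $z,\bar z$ on $\Pi$. Every $\p\in S$ splits in $E$. Choose one prime of $E$ above each, let $z$ generate a positive power of their product, and put
\[
u=(z/\bar z)^2,\qquad t=u^{[K:k]} .
\]
(If $S=\emptyset$, take $z=1$.) The characteristic polynomial of $t$ has coefficients in $\calO_{K,S}$, and at each $\p\in S$ one eigenvalue of $t$ has absolute value greater than $1$. A translation with eigenvalues $\lambda^{\pm1}$ on $\Pi$ has adjoint trace
\begin{equation}\label{eq:trace}
(n-1)(\lambda+\lambda^{-1})+1+\tbinom{n-1}{2}.
\end{equation}
After replacing $z$ by a power, we may therefore assume that $\tr\Ad t^{-2}$ is non-integral at every $\p\in S$.

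\smallskip
\emph{Step 2: its factorization.}
Choose $e\in\Pi$ with $f(e)>0$. Let $V_0=e^\perp\subset V$, let $R$ be the corresponding hyperplane, and let $r$ be the reflection in $R$. Then $R$ is orthogonal to $\ell$, and $rgr=g^{-1}$ for $g\in T$.

For each character $\chi\colon\Gal(K/k)\to\{\pm1\}$, choose $\theta_\chi\in K^\times$ with $\sigma(\theta_\chi)=\chi(\sigma)\theta_\chi$ for all $\sigma$. Set
\[
V_\chi=V_0\oplus k\,\theta_\chi e\ \subset\ V\otimes K .
\]
As $\theta_\chi^2\in k$ is totally positive, the restriction of $f$ to $V_\chi$ is admissible over $k$. (These are the forms behind the subordinated lattices of \cite{EM}.) A vector $x$ lies in $V_\chi$ exactly when $\sigma(x)$ is $x$ or $rx$ according as $\chi(\sigma)$ is $1$ or $-1$. Hence $g\in\Op_f(K)$ preserves $V_\chi$ if and only if, for all $\sigma$,
\begin{equation}\label{eq:galois}
\sigma(g)=\begin{cases}g&\text{if }\chi(\sigma)=1,\\ rgr&\text{if }\chi(\sigma)=-1.\end{cases}
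\end{equation}

The element $u_\chi=\prod_\sigma\sigma(u)^{\chi(\sigma)}$ is a square in $T(K)$ and satisfies \eqref{eq:galois}. By orthogonality of characters, $\prod_\chi u_\chi=t$. Each $V_\chi$ is also preserved by some nontrivial translation along $\ell$, since the special orthogonal group of a binary form over $k$ is infinite. Discard the trivial factors $u_\chi$, and for each $\chi$ insert such a translation and its inverse. We obtain
\[
t=t_1\cdots t_m,
\]
where $t_i$ is a nontrivial translation along $\ell$ preserving $V_{\chi_i}$, and every character occurs among the $\chi_i$.

Put $s_0=1$, $s_i=t_1\cdots t_i$, and
\[
R_i=s_iR\quad(0\leq i\leq m),\qquad W_i=s_{i-1}V_{\chi_i}=s_iV_{\chi_i}\quad(1\leq i\leq m).
\]
The hyperplanes $R_{i-1}$ and $R_i$ are ultraparallel, and both are rational for the admissible $k$-space $W_i$. Note that $W_i$ and $W_{i+1}$ both contain $s_iV_0$. The reflection in $R_m$ is $r'=trt^{-1}$, and $rr'=t^{-2}$.

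\smallskip
\emph{Step 3: the gluing.}
The dihedral group $\la r,t\ra$ spans a finitely generated $\calO_{K,S}$-module of matrices. It therefore preserves an $\calO_{K,S}$-lattice in $V\otimes K$, which we write as $\calO_{K,S}\calL$ for an $\calO_K$-lattice $\calL$. Let $U\subset\Op_f(K)$ consist of the elements preserving $\calL$ and acting trivially on $\calL/I\calL$, where $I$ is a power of the product of the primes in $S$. If the power is high enough, continuity gives:
\begin{equation}\label{eq:nonint}
\tr\Ad(r\,gr'g^{-1})\ \text{ is non-integral at every $\p\in S$, for all $g\in U$.}
\end{equation}

The stabilizer of $W_i$ in $U$ is commensurable with the group of isometries of $\Hy^n$ preserving the $\calO_k$-lattice $\calL\cap W_i$. So it is an arithmetic lattice for which $R_{i-1}$ and $R_i$ are closed. Let $\Lambda\subset U$ be generated by these $m$ lattices. Choose one finite-index normal subgroup $N\subset\Lambda$ for which Lemma~\ref{lem:covers} applies to all of them, and let $\Gamma_i$ be the stabilizer of $W_i$ in $N$.

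An isometry fixing a normal vector of $R_i$ preserves $W_i$ if and only if it preserves $s_iV_0$, and the same is true of $W_{i+1}$. Thus $\Gamma_i$ and $\Gamma_{i+1}$ are adjacent along $R_i$. Cut $\Gamma_i\bs\Hy^n$ along the images of $R_{i-1}$ and $R_i$, which leaves it connected, and perform the exchanges along $R_1,\dots,R_{m-1}$. The result is a connected manifold with geodesic boundary, $X$, having two boundary components from $R_0$ and two from $R_m$. As in \cite{Agol,BT}, we take its double $\Gamma\bs\Hy^n$.

Develop $X$ starting from a tile of $\Gamma_1$ adjacent to $R_0$. By \S\ref{sub:exchange}, its holonomy lies in $U$, and its universal cover is bounded by $U$-translates of $R_0$ and $R_m$. These include $R_0$ itself and some $gR_m$ with $g\in U$. The group generated by $\pi_1X$ and the reflections in the bounding hyperplanes contains $\Gamma$ as the subgroup of words with an even number of reflections. Hence
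\[
r\,gr'g^{-1}\in\Gamma\subset\la U,r,t\ra .
\]
The group on the right preserves $\calO_{K,S}\calL$. Together with \eqref{eq:nonint}, this shows that the adjoint traces of $\Gamma$ lie in $K$ and fail to be integral at exactly the primes of $S$.

\smallskip
\emph{Step 4: the trace field.}
The group $\Gamma$ contains $(\Gamma_1)_{R_0}$, whose adjoint traces are unbounded and generate a subfield $k_0$ of $k$. They become bounded under every non-identity embedding of $k$, by admissibility. So no such embedding is the identity on $k_0$, and $k_0=k$.

Now suppose that $\sigma\in\Gal(K/k)$ fixes all adjoint traces of $\Gamma$, and that $\sigma\neq1$. Since every character occurs, there is an $i$ with $\chi_i(\sigma)\neq\chi_{i+1}(\sigma)$. Develop the manifold starting at $R_i$ and conjugate by $s_i^{-1}$. This gives a conjugate of $\Gamma$ containing Zariski-dense subgroups $\Delta$ and $\Delta'$ that preserve $V_{\chi_i}$ and $V_{\chi_{i+1}}$ respectively. By \eqref{eq:galois},
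\[
\tr\Ad(xy)=\tr\Ad(x\,ryr)\qquad(x\in\Delta,\ y\in\Delta').
\]
By Zariski density this identity holds for all $x,y\in\SO_f$. Take $x=y$ to be a nontrivial translation along $\ell$. We get $\tr\Ad x^2=\tr\Ad1$, contradicting \eqref{eq:trace}.

So $\Gamma$ has trace field $K$. By Step~3, its ambient group is $\aPO_{f,K}$ and its trace ring is $\calO_{K,S}$.

\smallskip
\emph{Step 5: conclusion.}
The lattice $\Gamma$ has a closed hyperplane. It is not of the simplest type, because either $S\neq\emptyset$, or $K\neq k$ and its ambient group is non-compact at more than one real place. By \S\ref{sub:arith} it is nonarithmetic. In particular it is not directly commensurable with the arithmetic lattice $\Gamma_1\subset\Op_f(K)$, whose traces are integral. By construction $\Gamma$ and $\Gamma_1$ are adjacent along $R_0$. Theorem~\ref{th:adjacent} gives (c).

If $k\neq\Q$, all the $\Gamma_i$ are cocompact, and hence so is $\Gamma$. If $f$ is isotropic over $k$, then $\Gamma_i$ is not cocompact when $\chi_i=1$, and neither is $\Gamma$. This proves the last assertion.
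\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $M$ be a pseudo-arithmetic manifold of the first type, of dimension $n\geq3$. Either $M$ is arithmetic and its ambient group and trace ring determine it up to commensurability, or they form an abundant pair.
\end{corollary}

\begin{proof}
Let the invariants be $\aPO_{f,K}$ and $\calO_{K,S}$, with $f$ admissible over $k$. If $K=k$ and $S=\emptyset$, the first alternative holds by \S\ref{sub:arith}. Otherwise condition (a) of Theorem~\ref{th:pseudo} holds, and hence so does (c).
\end{proof}

\begin{remark}
Here are some instances, valid for all $n\geq3$. The form $-x_0^2+x_1^2+\dots+x_n^2$ gives an abundant pair with trace ring $\Z[\sqrt2]$. It gives another with the ring $\Z[\sqrt2,1/(3+\sqrt2)]$, which is not Galois-invariant. The form $-\sqrt5\,x_0^2+x_1^2+\dots+x_n^2$ gives compact families whose trace ring is the ring of integers of $\Q(\sqrt2,\sqrt5)$.

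The manifold $M$ in Corollary~\ref{cor:dichotomy} need not be a gluing itself. The nonarithmetic Coxeter $5$-simplex group is pseudo-arithmetic of the first type \cite{EM}, but is not commensurable with any gluing of arithmetic pieces \cite{FLMS}. It nevertheless has the same invariants as $v^{cv}$ pairwise non-commensurable such gluings of volume at most $v$.
\end{remark}

\begin{remark}\label{rem:open}
We do not know whether the invariants of every nonarithmetic lattice form an abundant pair. A counterexample could not be pseudo-arithmetic of the first type, and the reflection in each of its closed hyperplanes would have to commensurate it. Lattices that are not pseudo-arithmetic are plentiful for $n=3$, and Kolpakov \cite{Kolpakov} has found reflection groups of this kind for $n=4$. Our method applies to such a lattice only once a second, adjacent lattice is available.
\end{remark}

\end{document}
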